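\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\Hom}{Hom}
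\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title[Feigin homomorphism and acyclic cluster algebras]
{The Feigin homomorphism and acyclic quantum cluster algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Rupel on the Feigin
homomorphism attached to the square of a Coxeter word, for every symmetrizable
Cartan matrix. The localized image is identified with an upper quantum cluster
algebra by taking $q$-commutators with monomials. Exceptional representations
are matched with cluster variables by showing that their characters are
irreducible. Irreducibility and quasi-commutation force the exchange relations,
so none of these has to be computed.
\end{abstract}

\maketitle
\tableofcontents

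\section{Introduction}

This note has two goals, both concerning the main theorem of Berenstein and
Rupel \cite{BR}:

$\bullet$ Find the localized image of the Feigin homomorphism by a computation
with monomials.

$\bullet$ Match exceptional representations with quantum cluster variables
without computing exchange relations between characters.

\medskip

Take a symmetrizable $n\times n$ Cartan matrix and the word
$\ii=(1,\ldots,n,1,\ldots,n)$. The Feigin homomorphism $\Psi_\ii$ (see
\cite{Ber}) maps the half $U_+^*$ of the quantum group to a quantum torus in
$t_1,\ldots,t_{2n}$, and sends the $k$-th generator to $y_k=t_k+t_{n+k}$. The
same torus contains an acyclic upper quantum cluster algebra $\cU_\ii$.

\begin{theorem}[\cite{BR}; Main Theorem \ref{th:main} below]
\label{th:intro}
The image of $\Psi_\ii$ lies in $\cU_\ii$. Exceptional representations of the
associated valued quiver are mapped bijectively onto the non-initial cluster
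variables. For reduced $\ii$, the image localized at the coefficients is all of
$\cU_\ii$.
\end{theorem}

In \cite{BR} the second assertion is reduced to Rupel's quantum
Caldero--Chapoton theorem \cite{Rup} (see \cite{Qin} for equal valuations). The
proof of that theorem builds an exchange matrix for each local tilting module
from approximations and the Auslander--Reiten translation, shows that these
matrices mutate correctly, and establishes multiplication formulas for
characters. The third assertion is then deduced from the second. This step uses
a theorem of Chen and Xiao \cite{CX}, quantum minors, and a calculation of
roots along a sequence of mutations.

Multiplication formulas have since been obtained from derived Hall algebras
\cite{FPZ,CDZ,FZ} and from sheaves \cite{SXX}. In the skew-symmetric case
exchange relations also come from wall-crossing \cite{Nag}. Arbitrary reduced
words are treated in \cite{GY,KO,Oya}, through the structure theory of quantum
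unipotent cells and the quantum twist.

We use none of these tools, and we prove the last two assertions independently
of each other. For the third, we start from the fact that a $q$-commutator of
adjacent generators $y_i,y_j$ is a monomial. If a monomial $m$ in the image
involves the $k$-th initial cluster variable, then $mt_k$ and $mt_{n+k}$ are
linear combinations of $my_k$ and $y_km$. Repeating this step produces all the
monomials that are needed.

For the second, we observe that an irreducible element of $\cU_\ii$ that
quasi-commutes with all members of a cluster other than $Y_k$, and involves
$Y_k$, is $Y_k$ or its mutation, up to a unit. The character of an exceptional
representation is irreducible because its Newton polytope has a primitive edge
joining its smallest point to its largest.

Two general results are quoted, both of which are also used in \cite{Rup}. They
are the quantum Laurent phenomenon (Theorem \ref{th:laurent}) and the classical
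combinatorics of tilting modules (Theorem \ref{th:tilting}). The first says
nothing about representations, and the second says nothing about characters or
exchange matrices.

\subsection{Sources of the ideas}
Proposition \ref{pr:hom} is known \cite{DS,BR,CDX}, and the count that proves
it goes back to \cite{CC}. Proposition \ref{pr:generators} is a case of the
results on acyclic seeds in \cite{BFZ} and \cite[Section 7]{BZ}; the first half
of our proof adapts Muller's covering argument \cite{Mul}. Both are reproved
here to keep the argument complete. The commutator in Lemma \ref{le:moves}(a)
is in \cite[Proposition 7.1]{BZ}, and the linear form in Lemma \ref{le:stable}
is Schofield's \cite{Sch}. The closest precedent for Proposition
\ref{pr:recognition} is the work of Kashiwara and Kim \cite{KK} on simple
modules over quiver Hecke algebras that commute with all but one variable of a
cluster. Irreducibility of cluster variables and of their $F$-polynomials is
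studied in \cite{GLS,CK}, and polytopes of subrepresentations in \cite{Fei}. To
our knowledge, what is new is the argument of Section \ref{sec:monomials} and
the use of irreducibility, proved beforehand, to recognize characters as
cluster variables.

\section{Definitions and main results}
\label{sec:main}

Let $A=(a_{ij})$ be a symmetrizable Cartan matrix, with
$c_{ij}=d_ia_{ij}=c_{ji}$ and $d_i\in\ZZ_{>0}$. Label the indices so that the
given ordering is $\ii_0=(1,\ldots,n)$, and put
$\ii=(i_1,\ldots,i_{2n})=(\ii_0,\ii_0)$. Write $i\to j$ if $i<j$ and
$a_{ij}\neq0$. On the lattice $\ZZ^n$ with basis $\alpha_1,\ldots,\alpha_n$
define a bilinear form and, recursively, a second basis
$\iota_1,\ldots,\iota_n$:
\[
\langle\alpha_i,\alpha_j\rangle=
\begin{cases}c_{ij}&\text{if }i<j\\ d_i&\text{if }i=j\\ 0&\text{if }i>j\end{cases},
\qquad\qquad
\iota_j=\alpha_j+\sum_{i\to j}|a_{ij}|\,\iota_i .
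\]

Let $\kk$ be a field of characteristic $0$, and let $v^{\half}\in\kk^\times$
not be a root of unity. The quantum torus $\cL_\ii$ has a basis $t^\bfa$,
$\bfa\in\ZZ^{2n}$, with
\[
t^\bfa t^\bfb=v^{\half\Lambda(\bfa,\bfb)}t^{\bfa+\bfb},\qquad
\Lambda(\eps_k,\eps_\ell)=\sgn(k-\ell)\,c_{i_ki_\ell}.
\]
Put $t_k=t^{\eps_k}$, and $y_k=t_k+t_{n+k}$ for $k\le n$. We write exponents as
pairs $(\bff,\bfe)\in\ZZ^n\times\ZZ^n$ and call $\gamma=\bff+\bfe$ the
\emph{total degree}. A check on basis vectors gives
\begin{equation}
\label{eq:Lambda}
\Lambda\big((\bff,\bfe),(\bff',\bfe')\big)
=\langle\gamma',\gamma\rangle-\langle\gamma,\gamma'\rangle
+2\langle\bfe,\bff'\rangle-2\langle\bfe',\bff\rangle .
\end{equation}
Write $u\sim u'$ if $u\in\kk^\times u'$. A \emph{monomial} is an element
$m\sim t^\bfa$, and $u,u'$ \emph{quasi-commute} if $uu'\sim u'u$. A quantum
torus is a domain. So, in any grading by a linear function of the exponents,
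lowest degrees add under multiplication, and so do highest degrees. In
particular, the factors of a nonzero homogeneous element are homogeneous.

Recall from \cite{BZ} that a quantum seed $\Sigma'$ consists of a cluster
$(Y_1,\ldots,Y_{2n})$ and an integer matrix $(b_{jk})$ with columns
$\bfb^1,\ldots,\bfb^n$ and $b_{kk}=0$. The cluster generates a quantum torus
with basis $Y^\bfa$ and form $\Lambda'$, and its last $n$ members are the
coefficients. All our seeds satisfy
\begin{equation}
\label{eq:compatible}
\Lambda'(\bfb^k,\eps_j)=2d_k\delta_{jk},
\end{equation}
a condition preserved by mutation. The $k$-th mutation replaces $Y_k$ by
\begin{equation}
\label{eq:exchange}
Y'_k=Y^{[\bfb^k]_+-\eps_k}+Y^{[-\bfb^k]_+-\eps_k}.
\end{equation}
Let $\cT_k$ be the algebra generated by the $Y_j^{\pm1}$, $j\ne k$, and let
$\cU_k(\Sigma')$ be generated by $\cT_k,Y_k,Y'_k$. The upper cluster algebra is
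$\cU(\Sigma')=\bigcap_{k=1}^n\cU_k(\Sigma')$.

For our word, the seed $\Sigma_\ii$ of \cite{BR} is as follows. Define an
automorphism $\varphi$ of $\ZZ^{2n}$ by
\begin{align*}
\varphi(\eps_k)&=-\eps_k+\sum_{j\to k}|a_{jk}|\eps_j,\\
\varphi(\eps_{n+k})&=-\eps_k+\sum_{k\to j}|a_{jk}|\eps_j
-\eps_{n+k}+\sum_{j\to k}|a_{jk}|\eps_{n+j}.
\end{align*}
The cluster consists of the $X_\ell=t^{\varphi^{-1}(\eps_\ell)}$, and the
$k$-th column is $\varphi(\eps_k-\eps_{n+k})$. One sets
$\cU_\ii=\cU(\Sigma_\ii)$.

The recursion for $\iota_k$ gives $X_k=t^{(-\iota_k,0)}$ and
$X_{n+k}=t^{(*,-\iota_k)}$. Hence for each $\bfe\in\ZZ^n$ exactly one element
$t^{(*,\bfe)}$ is a Laurent monomial in the coefficients. Denote it by
$C^\bfe$, so that $X_{n+k}^{-1}=C^{\iota_k}$, and put $C_k=C^{\alpha_k}$. Then
\begin{equation}
\label{eq:t via X}
t_k\sim X_k^{-1}M_k^-,\qquad t_{n+k}\sim X_k^{-1}M_k^+C_k,
\end{equation}
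where $M_k^-=\prod_{j\to k}X_j^{|a_{jk}|}$ and
$M_k^+=\prod_{k\to j}X_j^{|a_{jk}|}$. For $k\le n$ let $\nu_k(m)$ be the
exponent of $X_k$ in a monomial $m$. By \eqref{eq:t via X} and
\eqref{eq:Lambda},
\begin{gather}
\label{eq:nu}
d_k\,\nu_k(t^{(\bff,\bfe)})=-\langle\alpha_k,\bff\rangle-\langle\bfe,\alpha_k\rangle,\\
\label{eq:initial compatible}
\Lambda(\eps_k-\eps_{n+k},\bfa)=2d_k\,\nu_k(t^\bfa).
\end{gather}
Let $\Sigma$ be the seed with cluster $(X_1,\ldots,X_n,C_1,\ldots,C_n)$ whose
$k$-th column is the exponent vector of $t_kt_{n+k}^{-1}$ in this cluster. Both
$\Sigma_\ii$ and $\Sigma$ satisfy \eqref{eq:compatible}, by
\eqref{eq:initial compatible}. We check in Section \ref{sec:upper} that
$\cU(\Sigma)=\cU_\ii$. \emph{Cluster variables} will mean those obtained from
$\Sigma$.

Whenever representations are mentioned, $\FF$ is a finite field and
$v^2=|\FF|$. Let $(Q,\bfd)$ be the valued quiver of $A$, with arrows in the
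directions $i\to j$. Its finite-dimensional representations over $\FF$ form a
hereditary category with simple objects $S_1,\ldots,S_n$. Write $|V|\in\ZZ^n$
for the class of $V$, with $|S_k|=\alpha_k$, and abbreviate
$\langle|M|,|N|\rangle$ to $\langle M,N\rangle$. This number equals
$\dim_\FF\Hom(M,N)-\dim_\FF\Ext^1(M,N)$.

The dual Hall--Ringel algebra $\cH^*$ has the basis $[V]^*$ of \cite{BR}. By
Riedtmann's formula \cite{Rie} its product is
\begin{equation}
\label{eq:hall}
[M]^*[N]^*=\frac{v^{\half(\langle N,M\rangle-\langle M,N\rangle)}}{\#\Ext^1(M,N)}
\sum_{\xi\in\Ext^1(M,N)}[E_\xi]^*,
\end{equation}
where $E_\xi$ is the middle term of $\xi$. The \emph{character} of $V$ is
\begin{equation}
\label{eq:character}
X_V=\sum_{E\subset V}v^{-\langle E,V/E\rangle}\,t^{(|V/E|,|E|)} .
\end{equation}
This is the $\ii$-character of \cite{BR}, which is written there as a sum over
flags of type $\ii$. Each representation has exactly one flag of type $\ii_0$,
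so a flag of type $\ii$ amounts to its middle term $E$.

\begin{proposition}
\label{pr:hom}
The map $[V]^*\mapsto X_V$ is an algebra homomorphism
$\Psi_\ii:\cH^*\to\cL_\ii$, and $\Psi_\ii([S_k]^*)=y_k$.
\end{proposition}

The proof is in Section \ref{sec:hall}. Let $U_+^*$ be the subalgebra generated
by the $[S_k]^*$ or, when $v^\half$ is an indeterminate, the generic
composition algebra. In either case $\cR=\Psi_\ii(U_+^*)$ is the subalgebra of
$\cL_\ii$ generated by $y_1,\ldots,y_n$. A representation $V$ is
\emph{exceptional} if it is indecomposable and $\Ext^1(V,V)=0$.

\begin{maintheorem}[{\cite[Main Theorem 2.9]{BR}}]
\label{th:main}
For every symmetrizable $A$ and every ordering $\ii_0$ the following hold.

(a) $\cR\subset\cU_\ii$.

(b) $V\mapsto\Psi_\ii([V]^*)$ maps the isomorphism classes of exceptional
representations of $(Q,\bfd)$ bijectively onto the non-initial cluster
variables of $\cU_\ii$.

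(c) Suppose that $\ii$ is reduced. Then $X_{n+1}^{-1},\ldots,X_{2n}^{-1}$ lie
in $\cR$, and the Ore localization of $\cR$ at these elements is $\cU_\ii$.
\end{maintheorem}

Parts (a) and (c) are proved in Sections \ref{sec:upper} and
\ref{sec:monomials}, for every $v$ that is not a root of unity. Part (b) is
proved in Section \ref{sec:bijection}, first for each finite field and then for
generic $v$.

\begin{remark}
The seed $\Sigma$ is called $\Sigma_\ii^-$ in \cite[Section 7.1]{BR}, and it is
the seed for which (b) is proved there. The choice of coefficients matters for
(b): already for $n=1$, mutating $\Sigma_\ii$ gives a scalar multiple of
$C_1^{-1}y_1$ instead of $y_1$.
\end{remark}

Let $\cE$ be the disjoint union of the vertex set $[1,n]$ and the set of
isomorphism classes of exceptional representations. Put $|k|=-\iota_k$ for a
vertex $k$. Then each $T\in\cE$ gives an element $X_T\in\cL_\ii$ of total
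degree $|T|$. Our proof of (b) rests on the next result, established in Section
\ref{sec:irreducible}.

\begin{theorem}
\label{th:irreducible}
(a) $X_V\in\cU_\ii$ for every representation $V$.

(b) If $T\in\cE$ and $X_T=FG$ with $F,G\in\cU_\ii$, then $F\sim C^\bfe$ or
$G\sim C^\bfe$ for some $\bfe$.
\end{theorem}

We end the section by stating the two results that we quote.

\begin{theorem}[{\cite[Theorem 5.1]{BZ}}]
\label{th:laurent}
If two quantum seeds $\Sigma',\Sigma''$ are related by mutations, then the
cluster of $\Sigma''$ lies in $\cU(\Sigma')$.
\end{theorem}

In \cite{BZ} this is proved over $\ZZ[v^{\pm\half}]$, with $v^\half$ an
indeterminate. Specialization preserves the exchange relations, so it sends
cluster variables to cluster variables, and the statement over $\kk$ follows.

Call a subset of $\cE$ \emph{compatible} if $\Ext^1(V,W)=0$ and $V_k=0$ for all
representations $V,W$ and vertices $k$ in it.

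\begin{theorem}
\label{th:tilting}
(a) {\rm(Happel--Ringel \cite{HR})} If $V$ is exceptional, then $\End(V)$ is a
division ring. The classes of $n$ distinct compatible exceptional
representations form a basis of $\ZZ^n$.

(b) {\rm(Happel--Unger \cite{HU}, Hubery \cite{Hub})} Every compatible set lies
in a maximal one, and maximal ones have $n$ elements. A compatible set with
$n-1$ elements lies in exactly two maximal ones. Any two maximal ones are
connected by a sequence of such exchanges of one element.
\end{theorem}

It follows that \emph{the classes of any maximal compatible set form a basis of
$\ZZ^n$}. Indeed, let $J$ be the set of vertices in it. By (a) for the full
subquiver on $[1,n]\setminus J$, its representations give a basis of
$\bigoplus_{i\notin J}\ZZ\alpha_i$. The $\iota_j$, $j\in J$, give a basis of
the quotient, by unitriangularity.

\section{Hall--Ringel algebras and proof of Proposition \ref{pr:hom}}
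\label{sec:hall}

Put $m_{\bff,\bfe}=v^{-\langle\bfe,\bff\rangle}t^{(\bff,\bfe)}$, so that
$X_V=\sum_Em_{|V/E|,|E|}$ and $X_{S_k}=y_k$. By \eqref{eq:Lambda},
\begin{equation}
\label{eq:m product}
m_{\bff,\bfe}\,m_{\bff',\bfe'}
=v^{\half(\langle\gamma',\gamma\rangle-\langle\gamma,\gamma'\rangle)}\,
|\FF|^{\langle\bfe,\bff'\rangle}\,m_{\bff+\bff',\bfe+\bfe'} .
\end{equation}

Fix $M'\subset M$ and $N'\subset N$. Consider the subrepresentations of $E_\xi$
that meet $N$ in $N'$ and have image $M'$ in $M$. They correspond to the
splittings of the induced extension of $M'$ by $N/N'$. So there are
$\#\Hom(M',N/N')$ of them if $\xi$ is in the kernel of
$\Ext^1(M,N)\to\Ext^1(M',N/N')$, and none otherwise. This map is onto because
the category is hereditary. Their average number over all $\xi$ is therefore
$|\FF|^{\langle M',N/N'\rangle}$.

Summing over $M',N'$ and using \eqref{eq:m product}, we see that $\Psi_\ii$
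sends the right side of \eqref{eq:hall} to $X_MX_N$. \qed

\section{Upper cluster algebras and proof of Theorem \ref{th:main}(a)}
\label{sec:upper}

In any seed $\Sigma'$, both $Y_k$ and $Y'_k$ quasi-commute with each $Y_j$,
$j\ne k$, and both $Y_kY'_k$ and $Y'_kY_k$ lie in $\cT_k$. Hence
$\cU_k(\Sigma')$ is graded by the exponent of $Y_k$, with components
\begin{equation}
\label{eq:components}
\cU_k(\Sigma')=\bigoplus_{r\ge0}\cT_kY_k^r\ \oplus\ \bigoplus_{r>0}\cT_k(Y'_k)^r .
\end{equation}

By \eqref{eq:t via X}, in both $\Sigma_\ii$ and $\Sigma$ the $k$-th mutation
gives $t^{\bfa+\eps_k}+t^{\bfa+\eps_{n+k}}$ for some $t^\bfa=C^\bfe$, with
$\bfe=0$ in the case of $\Sigma$. By \eqref{eq:initial compatible} this is a
scalar multiple of $C^\bfe y_k$. So $\cU_k(\Sigma_\ii)=\cU_k(\Sigma)$ is the
algebra $\cU_k$ generated by $y_k$ and the monomials with $\nu_k\ge0$, and
$\cU(\Sigma)=\cU_\ii=\bigcap_k\cU_k$.

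For $j\ne k$, both terms of $y_j$ have $\nu_k\ge0$. Thus every $y_j$ lies in
every $\cU_k$, which is Theorem \ref{th:main}(a). \qed

\medskip

Two more properties of $\cU_\ii$ will be used later.

\begin{lemma}
\label{le:width}
If $u\in\cU_k$ has a term with $\nu_k=-r<0$, then it has two terms whose
exponents of $t_{n+k}$ differ by at least $r$. In particular, a monomial in
$\cU_\ii$ has $\nu_k\geq0$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:components}, the terms with $\nu_k=-r$ add up to a nonzero
multiple of $(t_k+t_{n+k})^r$ in $\cL_\ii$.
\end{proof}

\begin{proposition}
\label{pr:generators}
The algebra $\cU_\ii$ is generated by the elements $X_k$, $y_k$, $C_k^{\pm1}$,
$k\in[1,n]$.
\end{proposition}

\begin{proof}
For nonempty $J\subset[1,n]$, let $\cA_J$ be generated by the $y_j$, $j\in J$,
and the monomials with $\nu_j\ge0$ for all $j\in J$. Then
$\cA_J\subset\bigcap_{j\in J}\cU_j$, with equality if $J$ has one element. We
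prove equality in general by induction on the size of $J$.

Let $u\in\bigcap_{j\in J}\cU_j$. For each $j\in J$ we have
$u\in\cA_{J\setminus j}$ by induction. Since $X_j$ quasi-commutes with the
generators of $\cA_{J\setminus j}$,
\begin{equation}
\label{eq:clear}
X_j^Nu\in\cA_J\qquad\text{for all $j\in J$ and large $N$.}
\end{equation}
Put $k=\min J$ and $z=t_k^{-1}t_{n+k}$. By \eqref{eq:t via X},
$t_k^{-1}\in\cA_JX_k$ and $z\in\cA_J$. Since $y_k=t_k(1+z)$, we have
$y_k^rt_k^{-r}=p_r(z)$ for a polynomial $p_r$ with constant term $1$.

Suppose first that $k\to\ell$ for some $\ell\in J$. Then
$t_k^{-N}\in\cA_JX_k^N$ and $z^N\in\cA_JX_\ell^N$. By \eqref{eq:clear}, both
$p_N(z)u$ and $z^Nu$ lie in $\cA_J$. The polynomials $p_N(z)$ and $z^N$ are
coprime in $\kk[z]\subset\cA_J$, so $u\in\cA_J$.

Otherwise no $y_j$ with $j\in J\setminus k$ involves $X_k$. Then
$\cA_{J\setminus k}$ is graded by $\nu_k$, and its components of nonnegative
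degree lie in $\cA_J$. By \eqref{eq:components} it is enough to treat
$u=wy_k^r\in\cA_{J\setminus k}$, where $w$ does not involve $X_k$. We have
$wp_r(z)=ut_k^{-r}\in\cA_{J\setminus k}$. This algebra is also graded by the
exponent of $t_{n+k}$, and it contains $z$ in degree $1$. Inverting $p_r(z)$ as
a power series, we see that each component of $w$ lies in
$\cA_{J\setminus k}$. As $w$ does not involve $X_k$, we get $w\in\cA_J$, and so
$u\in\cA_J$.
\end{proof}

\section{Monomials in the image and proof of Theorem \ref{th:main}(c)}
\label{sec:monomials}

\begin{lemma}
\label{le:moves}
(a) If $i\to j$, then $\cR$ contains
$t_jt_{n+i}\sim(M_j^-X_i^{-1})(M_i^+X_j^{-1})\,C_i$.

(b) If $m\in\cR$ is a monomial with $\nu_k(m)>0$, then $\cR$ contains $mt_k$,
$mt_{n+k}$ and $mX_k^{-1}$.
\end{lemma}

\begin{proof}
For (a), note that $y_jy_i-v^{c_{ij}}y_iy_j=(1-v^{2c_{ij}})\,t_jt_{n+i}$.

For (b), we have $my_k=mt_k+mt_{n+k}$ and
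$y_km=\lambda\,mt_k+\lambda'\,mt_{n+k}$, where $\lambda\neq\lambda'$ by
\eqref{eq:initial compatible}. So $mt_k,mt_{n+k}\in\cR$. Now
$mt_k\sim mX_k^{-1}M_k^-$, and $M_k^-$ involves only the $X_j$ with $j<k$. All
$\nu_j(m)$ are nonnegative by Lemma \ref{le:width}. By induction on $k$ we may
therefore delete the factors of $M_k^-$ one at a time.
\end{proof}

Thus factors $X_k$ can be deleted at will from monomials in $\cR$. Part (a)
then gives
\begin{equation}
\label{eq:nonsink}
C_i\in\cR\qquad\text{if $i$ is not a sink.}
\end{equation}
Part (b) shows that whenever $\cR$ contains $X_kC^\bfe$, it also contains
\begin{equation}
\label{eq:walk}
C^{\bfe+\alpha_k},\qquad X_\ell C^{\bfe+\alpha_k}\ \text{ for }k\to\ell,\qquad
X_\ell C^\bfe\ \text{ for }\ell\to k .
\end{equation}

Call a vertex $j$ \emph{good} if $X_jC^\bfe\in\cR$ for some $\bfe$ with
$0\le\bfe\le\iota_j-\alpha_j$ coordinatewise. Recall that
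$\iota_j-\alpha_j=\sum_{i\to j}|a_{ij}|\iota_i$.

\begin{lemma}
\label{le:good}
If $\ii$ is reduced, then every sink is good.
\end{lemma}

\begin{proof}
Let $i\to j$. Then $j$ is good in each of the following cases.

$\bullet$ $i$ is good. This follows from \eqref{eq:walk}, since
$\iota_i\le\iota_j-\alpha_j$.

$\bullet$ $M_i^+\neq X_j$. Then $X_jX_\ell$ divides $M_i^+$ for some $\ell$,
possibly $\ell=j$. Deleting factors from $t_\ell t_{n+i}$ gives
$X_jC_i\in\cR$.

$\bullet$ $M_j^-\ne X_i$. Then $X_iX_\ell$ divides $M_j^-$ for some $\ell$,
possibly $\ell=i$. Deleting factors from $t_jt_{n+i}$ gives $X_\ell C_i\in\cR$.
So $X_jC^{\alpha_i+\alpha_\ell}\in\cR$ by \eqref{eq:walk}, and
$\alpha_i+\alpha_\ell\le\iota_j-\alpha_j$.

Hence, if $j$ is not good and $i\to j$, then $i$ is not good, $M_i^+=X_j$, and
$M_j^-=X_i$. Suppose that some sink is not good, and follow the arrows
backwards from it. We find that its connected component is a path
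$j_1\to\cdots\to j_r$ of type $A_r$, with $r\ge1$. The corresponding $2r$
letters of $\ii$ commute with all the other letters. Their product
$(s_{j_1}\cdots s_{j_r})^2$ is the cyclic shift by two on $r+1$ symbols, which
has only $2r-2$ inversions. So $\ii$ is not reduced.
\end{proof}

Now let $\ii$ be reduced. The vector $\iota_j-\alpha_j$ is nonnegative and
supported on non-sinks. If $j$ is not a sink, then $C^{\iota_j}\in\cR$ by
\eqref{eq:nonsink}. If $j$ is a sink, the same follows from Lemma
\ref{le:good}, \eqref{eq:walk} and \eqref{eq:nonsink}. The elements
$C^{\iota_j}=X_{n+j}^{-1}$ quasi-commute with all $y_k$. So the Ore
localization $\overline\cR$ of $\cR$ at them exists, and it contains every
$C^\bfe$. By Theorem \ref{th:main}(a), $\overline\cR\subset\cU_\ii$.

Each connected component of $Q$ contains a sink, which is good. Moving from it
along edges by \eqref{eq:walk}, we find an element $X_kC^\bfe\in\cR$ for every
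$k$. So $\overline\cR$ contains all the generators in Proposition
\ref{pr:generators}, and Theorem \ref{th:main}(c) follows. \qed

\section{Newton polytopes and proof of Theorem \ref{th:irreducible}}
\label{sec:irreducible}

\subsection{Proof of Theorem \ref{th:irreducible}(a)}
Fix $k$, and group the subrepresentations $E\subset V$ according to the spaces
$E_j$, $j\neq k$. Each group is closed under sums and intersections, so it is
an interval $E^-\subset E\subset E^+$ with $E^+/E^-\cong S_k^{\oplus r}$. Put
$\bff=|V/E^+|$ and $\bfe=|E^-|$. By \eqref{eq:m product} and Proposition
\ref{pr:hom}, the group contributes to $X_V$ a scalar multiple of
\[
t^{(\bff,0)}\,X_{S_k^{\oplus r}}\,t^{(0,\bfe)}\ \sim\ t^{(\bff,0)}\,y_k^r\,t^{(0,\bfe)} .
\]
Since $E^+$ is maximal in its group, $\Hom(S_k,V/E^+)=0$. Since $E^-$ is
minimal, $\Hom(E^-,S_k)=0$. Thus $\langle\alpha_k,\bff\rangle\le0$ and
$\langle\bfe,\alpha_k\rangle\le0$. By \eqref{eq:nu} both outer factors have
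$\nu_k\geq0$, and so $X_V\in\cU_k$. \qed

\subsection{Proof of Theorem \ref{th:irreducible}(b)}

\begin{lemma}
\label{le:stable}
Let $V$ be exceptional of class $\gamma$, and put
$\theta(\bfe)=\langle\bfe,\gamma\rangle-\langle\gamma,\bfe\rangle$. Then
$\theta(\gamma)=0$, and $\theta(|E|)>0$ whenever $0\ne E\subsetneq V$.
\end{lemma}

\begin{proof}
The group $\Ext^1(E,V)$ is a quotient of $\Ext^1(V,V)=0$, so
$\langle E,V\rangle>0$. Since $\End(V)$ is a division ring, $\Hom(V,E)=0$, so
$\langle V,E\rangle\le0$.
\end{proof}

If $X_k=FG$, then $F$ and $G$ are monomials. Their exponents $\nu_j$ are
nonnegative by Lemma \ref{le:width}, so for one of them all $\nu_j$ vanish, as
required.

Now let $X_V=FG$, with $V$ exceptional of class
$\gamma=(\gamma_1,\ldots,\gamma_n)$. For $0\ne u\in\cL_\ii$ let $P(u)$ be the
convex hull of those $\bfe$ for which some $t^{(\bff,\bfe)}$ occurs in $u$.
Then $P=P(X_V)$ is the Minkowski sum $P(F)+P(G)$. It contains $0$ and $\gamma$,
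and it lies in the box $0\le\bfe\le\gamma$. So $0$ and $\gamma$ are vertices of
$P$, and
\[
0=f_0+g_0,\qquad\gamma=f_1+g_1
\]
for some lattice points $f_0,f_1\in P(F)$ and $g_0,g_1\in P(G)$.

By Lemma \ref{le:stable}, $\theta\geq0$ on $P$, with equality exactly on the
segment $[0,\gamma]$. The lattice points $f_0+g_1$ and $f_1+g_0$ of $P$ add up
to $\gamma$, so both lie on this segment. The vector $\gamma$ is primitive,
being part of a basis of $\ZZ^n$. Hence one of the two points is $0$.
The two cases are symmetric, so assume $f_0+g_1=0$, that is, $g_0=g_1$. For any
$g\in P(G)$, the inequalities $f_0+g\geq0$ and $f_1+g\le\gamma$ say that
$g_0\le g\le g_1$. Thus $P(G)$ is a point. As a factor of $X_V$, the element
$G$ is homogeneous in total degree, so it is a monomial.

It remains to see that $\nu_k(G)=0$ for each $k$. By \eqref{eq:nu}, the
subrepresentation $\bigoplus_{j>k}V_j$ gives a term of $X_V$ with
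$\nu_k=-\gamma_k$. So $F=X_VG^{-1}$ has a term with
$\nu_k=-\gamma_k-\nu_k(G)$, while its exponents of $t_{n+k}$ differ by at most
$\gamma_k$. Lemma \ref{le:width} gives $\nu_k(G)\le0$ when applied to $F$, and
$\nu_k(G)\geq0$ when applied to $G$. \qed

\section{Quasi-commutation and proof of Theorem \ref{th:main}(b)}
\label{sec:bijection}

\subsection{Recognizing a mutation}

\begin{proposition}
\label{pr:recognition}
Let $\Sigma'$ be a quantum seed with cluster $(Y_1,\ldots,Y_{2n})$, and let
$k\le n$. Suppose that $0\neq Z\in\cU(\Sigma')$ quasi-commutes with $Y_j$ for
all $j\ne k$. Then
\[
Z=HW^r,\qquad W\in\{Y_k,Y'_k\},\quad r\geq0,
\]
where $H\in\cT_k$ contains no negative power of any $Y_j$ with $j\le n$.
\end{proposition}

\begin{proof}
Since $v$ is not a root of unity, $Z$ is homogeneous for each grading
$\deg_jY^\bfa=\Lambda'(\bfa,\eps_j)$ with $j\ne k$. By \eqref{eq:compatible},
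$\sum_{j\ne k}b_{jk}\deg_jY^\bfa=-2d_ka_k$. So all terms of $Z$ have the same
exponent of $Y_k$, and \eqref{eq:components} gives $Z=HW^r$ with $H\in\cT_k$.

Let $j\le n$, $j\neq k$, and $s>0$. The sum of the terms of $Z$ in which $Y_j$
has exponent $-s$ is homogeneous for $\deg_j$. By \eqref{eq:components} it is a
multiple of $Y'_j$, which is not homogeneous for $\deg_j$, by
\eqref{eq:compatible}. So this sum vanishes, and $Z$ contains no negative power
of $Y_j$. The lowest exponent of $Y_j$ in $W$ is $0$, so $H$ contains none
either.
\end{proof}

\begin{lemma}
\label{le:commute}
(a) If $\{T,T'\}\subset\cE$ is compatible, then $X_T$ and $X_{T'}$
quasi-commute. Each $X_T$ quasi-commutes with $C_1,\ldots,C_n$.

(b) The map $T\mapsto|T|$ is injective on $\cE$.
\end{lemma}

\begin{proof}
For compatible representations, Proposition \ref{pr:hom} gives
$X_VX_{V'}\sim X_{V\oplus V'}\sim X_{V'}X_V$. The exponents occurring in $X_V$
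differ by combinations of the vectors $\eps_k-\eps_{n+k}$ with $V_k\ne0$. By
\eqref{eq:initial compatible}, $X_V$ therefore quasi-commutes with every
monomial that has $\nu_k=0$ for these $k$. Any two monomials quasi-commute, and
(a) follows.

The classes of vertices are distinct and negative. Let $V,V'$ be exceptional of
the same class. Then $\langle V,V'\rangle=\langle V,V\rangle>0$, so there is a
nonzero map $h:V\to V'$. We have $\theta(|\ker h|)+\theta(|\im h|)=0$. Lemma
\ref{le:stable}, for $V$ and for $V'$, shows that $h$ is an isomorphism.
\end{proof}

\subsection{Conclusion of the proof}
Let $\{T_1,\ldots,T_n\}$ be a maximal compatible set. Suppose that some seed
$\Sigma'$ obtained from $\Sigma$ by mutations has the cluster
\[
(Y_1,\ldots,Y_{2n})=(X_{T_1},\ldots,X_{T_n},C_1,\ldots,C_n).
\]
Fix $k$, let $T'_k$ be the element that replaces $T_k$ in Theorem
\ref{th:tilting}(b), and put $Z=X_{T'_k}$. We claim that
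\begin{equation}
\label{eq:claim}
Z=Y'_k .
\end{equation}

Choose $i\in[1,n]$ and order the exponents $(\bff,\bfe)$ lexicographically:
first by the coordinate $e_i$, then by the other coordinates of $\bfe$, then by
$\bff$. The lowest term of a product is the product of the lowest terms, and
the lowest term of $X_T$ is $t^{(|T|,0)}$. The classes of a maximal compatible
set are linearly independent. So the lowest exponents of $Y_1,\ldots,Y_{2n}$
are linearly independent, and they remain so when $Y_k$ is replaced by $Z$. In
particular $Z\notin\cT_k$.

By Theorem \ref{th:irreducible}(a), $Z\in\cU_\ii$. By Proposition
\ref{pr:generators} and Theorem \ref{th:laurent},
$\cU_\ii\subset\cU(\Sigma')$. Lemma \ref{le:commute}(a) and Proposition
\ref{pr:recognition} now give $Z=HW^r$, where $r\geq1$ because
$Z\notin\cT_k$. Both $HW^{r-1}$ and $W$ lie in $\cU_\ii$ by Theorem
\ref{th:laurent}, and $W\notin\cT_k$ is not a scalar multiple of any $C^\bfe$.
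Theorem \ref{th:irreducible}(b) yields
\[
Z=\lambda\,C^\bfe\,W\qquad\text{for some }\lambda\in\kk^\times,\ \bfe\in\ZZ^n .
\]
If $W=Y_k$, comparing lowest terms gives $\bfe=0$ and $|T'_k|=|T_k|$, contrary
to Lemma \ref{le:commute}(b). So $W=Y'_k$.

To determine $\lambda$ and $\bfe$, let $g$ be the injective linear map for
which $Y_j$ has lowest term $t^{g(\eps_j)}$. Taking lowest terms in the
commutation relations gives $\Lambda'(\bfa,\bfb)=\Lambda(g(\bfa),g(\bfb))$. So
$Y^\bfa$ has lowest term $t^{g(\bfa)}$ for $\bfa\ge0$. After multiplying
\eqref{eq:exchange} by $Y_k$, we see that the lowest term of $Y'_k$ is the
lower of the two distinct elements
\[
t^{g([\bfb^k]_+-\eps_k)},\qquad t^{g([-\bfb^k]_+-\eps_k)} .
\]
Their exponents of $t_{n+i}$ are $[b_{n+i,k}]_+$ and $[-b_{n+i,k}]_+$. Hence
the lowest term of $Y'_k$ has coefficient $1$ and does not involve $t_{n+i}$.
The same is true for $Z$, so $e_i=0$. As $i$ was arbitrary, $\bfe=0$, and then
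$\lambda=1$. This establishes \eqref{eq:claim}.

The maximal compatible set $[1,n]$ gives the cluster of $\Sigma$. By
\eqref{eq:claim} and induction, every cluster comes from a maximal compatible
set. By the connectedness in Theorem \ref{th:tilting}(b), every such set
occurs. So the cluster variables are exactly the $X_T$, $T\in\cE$, and these
are distinct by Lemma \ref{le:commute}(b). This is Theorem \ref{th:main}(b) for
$v^2=|\FF|$.

Finally, let $v^\half$ be an indeterminate. In this setting $\Psi_\ii([V]^*)$
is the element that specializes, for all large $\FF$, to the character of the
exceptional representation of class $|V|$. A cluster variable $Y$ has
coefficients in $\ZZ[v^{\pm\half}]$. For each $\FF$ it specializes to the
cluster variable obtained by the same mutations. For large $\FF$ no coefficient
vanishes, so $Y$ is homogeneous, say of total degree $\gamma$. Each
specialization of $Y$ is then the unique $X_T$ with $|T|=\gamma$. Thus $Y$ is
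determined by $\gamma$, and it is either initial or equal to $\Psi_\ii([V]^*)$
with $|V|=\gamma$. Every exceptional class occurs, because it does after
specialization. \qed

\section{Example}

We follow the two arguments for the matrix used in \cite[Section 8]{BR}, with
$a_{12}=-3$, $a_{21}=-1$ and $(d_1,d_2)=(1,3)$. Here $\iota_1=\alpha_1$,
$\iota_2=3\alpha_1+\alpha_2$, and
\[
t_1\sim X_1^{-1},\quad t_2\sim X_1^3X_2^{-1},\quad
t_3\sim X_1^{-1}X_2C_1,\quad t_4\sim X_2^{-1}C_2 .
\]
The $q$-commutator of $y_1$ and $y_2$ gives $t_2t_3\sim X_1^2C_1$. Lemma
\ref{le:moves}(b) then places the following monomials in $\cR$:
\[
t_1t_2t_3\sim X_1C_1,\quad t_1^2t_2t_3\sim C_1,\quad
t_1t_2t_3^2\sim X_2C_1^2,\quad t_1t_2t_3^2t_4\sim C_1^2C_2 .
\]
So $\cR$ contains $X_3^{-1}=C_1$ and $X_4^{-1}\sim C_1^3C_2$, and inverting
these two elements gives $X_1$ and $X_2$.

Let $V$ be exceptional of class $(3,1)$. Its subrepresentations have classes
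$(0,0)$ and $(s,1)$, $0\le s\le3$. Thus $P(X_V)$ is the triangle with vertices
$(0,0)$, $(0,1)$, $(3,1)$. The form $\theta(\bfe)=9e_2-3e_1$ cuts out the
primitive edge from $(0,0)$ to $(3,1)$.

\end{document}
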